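\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[An elementary proof of improved critical estimates]
{An elementary proof of improved critical eigenfunction estimates on manifolds of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sogge's improved $L^{p_c}$ estimates, $p_c=\tfrac{2(n+1)}{n-1}$, for eigenfunctions and logarithmic spectral windows on compact manifolds of nonpositive curvature, with a power of $\log\la$ in place of his power of $\log\log\la$. The analytic inputs are the universal unit-band estimate, B\'erard's parametrix, integration by parts and van der Corput's lemma. We use no bilinear restriction theorem, no pseudo-differential cutoffs, no Kakeya--Nikodym estimates and no Lorentz spaces. A brief iteration of the argument also recovers the sharp power of $\log\la$ found by Huang and Sogge.
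\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a connected compact Riemannian manifold without boundary, of dimension $n\ge2$. We write $P=\sqrt{-\Delta_g}$, $\chi_I$ for the spectral projection of $P$ onto an interval $I$, and $\|\cdot\|_q$ for the norm of $L^q(M)$. The letter $p$ always stands for the critical exponent $p_c=\tfrac{2(n+1)}{n-1}$. Sogge \cite{Sef} proved that on every such manifold
\begin{equation}\label{univ}
\|\chi_{[\la,\la+1]}f\|_p\le C(1+\la)^{\frac1p}\|f\|_2,\qquad \la\ge0.
\end{equation}
On the sphere this is attained both by eigenfunctions that peak at a point and by ones that live near a closed geodesic. An improvement must exclude both behaviors.

For nonpositive curvature, logarithmic gains above the critical exponent are due to B\'erard \cite{Berard} and Hassell and Tacy \cite{HT}, and gains below it to Blair and Sogge \cite{BSK,BSTop}. The first gain at the critical exponent valid for all eigenfunctions, a factor $(\log\log\la)^{-2/(n+1)^2}$, was obtained by Sogge \cite{S15}. He combined the subcritical bounds with B\'erard's, with an argument of Bourgain \cite{BKak}, and with a Lorentz space estimate of Bak and Seeger \cite{BakSeeg}. Blair and Sogge \cite{BSLog} then gained a power of $\log\la$. Their proof was simplified by Blair, Huang and Sogge \cite{BHS}, and Huang and Sogge \cite{HS} found the sharp power. Recently Zhang \cite{Zhang} extended the sharp bound to manifolds without conjugate points.

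In all of these proofs at the critical exponent, the hard part is the region where a normalized eigenfunction has size near $\la^{\frac{n-1}4}$. It is treated, directly or through \cite{BSK}, by a microlocal decomposition into thin tubes, a Whitney decomposition with parabolic rescaling as in \cite{TVV}, and, when $n\ge3$, the bilinear oscillatory integral theorem of Lee \cite{Lee}. That theorem rests in turn on the induction on scales of Wolff \cite{Wolff} and Tao \cite{Tao}. We shall prove the following without any of these tools.

\begin{theorem}\label{thm}
Suppose that the sectional curvatures of $(M,g)$ are nonpositive. Then there is a constant $C=C(M,g)$ such that for $\la\gg1$
\begin{equation}\label{main}
\bigl\|\chi_{[\la,\la+(\log\la)^{-1}]}f\bigr\|_{p}\le C\la^{\frac{n-1}{2(n+1)}}(\log\la)^{-\frac1{2(n+1)}}\|f\|_2 .
\end{equation}
In particular, if $-\Delta_ge_\la=\la^2e_\la$ and $\|e_\la\|_2=1$, then both $\|e_\la\|_p$ and the $L^2\to L^p$ norm of $\chi_{[\la,\la+(\log\la)^{-1}]}$ are
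$O\bigl(\la^{\frac{n-1}{2(n+1)}}(\log\log\la)^{-\frac2{(n+1)^2}}\bigr)$.
\end{theorem}

The last assertion is Theorem 1.1 of \cite{S15}. The estimate \eqref{main} is itself contained in \cite{HS}, so what is new here is the proof. Its main step is a bound for the long-time part of a smoothed spectral projection. From now on
$$\La=\la^{\frac{n-1}2}.$$

\begin{proposition}\label{prop}
Let $(M,g)$ be as in Theorem~\ref{thm} and let $2\le t_0\le T\le c_0\log\la$. Let $h$ be smooth, real and even, supported in $\{t_0\le|t|\le T\}$, with $|h^{(k)}|\le C_k$ for each $k$. Put
$$G=\int h(t)e^{it\la}\cos tP\,dt,\qquad \sigma=\sum_{t_0-1\le k\le T}k^{-\frac{n-1}2}.$$
If $c_0>0$ is small enough, then for all $b\in L^2(M)$
\begin{equation}\label{key}
|\langle Gb,b\rangle|\le C\sigma\La\|b\|_1^2+C\la^{-\frac1{100}}\|b\|_2^2 .
\end{equation}
The constants $c_0$ and $C$ depend only on $(M,g)$ and finitely many of the $C_k$.
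\end{proposition}

B\'erard's kernel bound gives \eqref{key} with $e^{CT}$ in place of $\sigma$, since exponentially many lifts of $b$ to the universal cover contribute to $Gb(x)$. The proposition says that, up to an $L^2$ error, one only has to count the lifts lying along a single geodesic.

Here is the reason. We cut $b$ into pieces of diameter $\la^{-1/3}$ and sort them by the direction in which they are seen from $x$. Directions containing few significant pieces contribute little in $L^2$. If a direction contains many, they lie at different distances from $x$, so their wave fronts have different curvatures. By van der Corput's lemma their sum then has cancellation along any transverse geodesic. This makes products of transverse waves small, and only one direction survives.

Several ingredients are borrowed. The deduction of the theorem from a kernel bound is the $TT^*$ argument on superlevel sets of \cite{BKak,S15}, in the strong-type form of \cite{BHS}. Counting lifts near a geodesic comes from \cite{SZ,BSTop}. The alternative between one direction and two transverse ones is that of Bourgain and Guth \cite{BG}. Lemma~\ref{L2} is an instance of H\"ormander's $L^2$ estimate \cite{Hor}, and the geometry behind Lemma~\ref{trans} is akin to the transversality used in \cite{Wolff,Tao,Lee}. Our contribution is to notice that any power gain for transverse waves suffices, even with an $L^1$ norm on one factor, and that such a gain can be proved directly at one scale.

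In \S2 we lift to the universal cover and reduce Proposition~\ref{prop} to a pointwise decomposition, which is established in \S3. The theorem is proved in \S4. In \S5, which is not needed for the theorem, we obtain the sharp exponent.

We write $A\lesssim B$ for $A\le CB$ and $A\lessapprox B$ for $A\le e^{CT}B$, with $C$ independent of $\la$, $T$ and $c_0$. Only finitely many such constants occur, and $c_0\le 1$ is chosen after all of them. Thus each factor $e^{CT}$ is at most $\la^{\varepsilon}$, for a fixed $\varepsilon>0$ as small as we please.

\section{Lifting to the universal cover}

Let $\tM$ be the universal cover, $d$ its distance function, and $d_y(x)=d(x,y)$. Functions on $M$ are identified with their lifts. A ball of radius $O(T)$ in $\tM$ covers $M$ at most $e^{CT}$ times, and a ball of radius $O(1)$ covers it $O(1)$ times. Write the volume element in polar coordinates about $y$ as $dx=\cJ(x,y)\,dr\,d\omega$.

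We use two standard consequences of Rauch's comparison theorem and Gronwall's inequality. First, for $\frac12\le d(x,y)\le T+3$ and each fixed $k$,
\begin{equation}\label{geo1}
d(x,y)^{n-1}\le\cJ(x,y)\lessapprox1,\qquad |\nabla_{x,y}^k\, d|+|\nabla_{x,y}^k\,\cJ^{-\frac12}|\lessapprox1;
\end{equation}
see the appendices of \cite{Berard} and \cite{Wyman}. Second, $\exp_x$ does not decrease distances, and its Lipschitz constant on the ball of radius $T+2$ is $\lessapprox1$. Since $\exp_x^{-1}y=-d_y(x)\nabla d_y(x)$, it follows that at any $x$ where $1\le d_y,d_{y'}\le T+2$,
\begin{equation}\label{geo2}
|\nabla d_y-\nabla d_{y'}|\le d(y,y')\le|d_y-d_{y'}|+e^{CT}|\nabla d_y-\nabla d_{y'}|.
\end{equation}

We also quote the leading term of the Hadamard parametrix, with B\'erard's exponential bounds on the other terms (\cite{Berard}; see also \cite[\S\S2.4, 3.6]{Hang} and \cite[\S3]{Wyman}). It gives $Gb(x)=\int_{\tM}K(x,y)b(y)\,dy$, where $K$ vanishes for $d(x,y)>T$ and, with a dimensional constant $c_n\in{\mathbb C}$,
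\begin{equation}\label{kernel}
K(x,y)=\La\,\mathrm{Re}\bigl(c_ne^{i\la d(x,y)}\bigr)\,a(x,y)+O\bigl(e^{CT}\la^{-\frac12}\La\bigr),
\qquad a=h(d)\,\cJ^{-\frac12}.
\end{equation}
By \eqref{geo1}, $|a|\lesssim d^{-\frac{n-1}2}$ and each derivative of $a$ is $\lessapprox1$. In particular,
\begin{equation}\label{crude}
|\langle Gb,b\rangle|\lessapprox\La\|b\|_1^2 .
\end{equation}

The next lemma says that a wave front flattens as its source recedes.

\begin{lemma}\label{hess}
Let $\omega,\xi\in T_x\tM$ be unit vectors, let $y(r)=\exp_x(-r\omega)$, and let $H(r)$ be the Hessian of $d_{y(r)}$ at $x$, evaluated on $(\xi,\xi)$. Then
$$-H'(r)\gtrapprox\sin^2\angle(\omega,\xi),\qquad 1\le r\le T+2.$$
\end{lemma}

\begin{proof}
Let $\xi^\perp$ be the part of $\xi$ orthogonal to $\omega$, and let $V_r$ be the Jacobi field along $y(\cdot)$ with $V_r(0)=\xi^\perp$ and $V_r(r)=0$. Then $H(r)=-\langle V_r'(0),\xi^\perp\rangle$. The Jacobi field $Z=\partial_rV_r$ has $Z(0)=0$ and $Z(r)=-V_r'(r)$. Evaluating the constant Wronskian $\langle Z',V_r\rangle-\langle Z,V_r'\rangle$ at $0$ and at $r$ gives $-H'(r)=|V_r'(r)|^2$. Finally, $|\xi^\perp|\lessapprox|V_r'(r)|$ by Gronwall's inequality.
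\end{proof}

Fix $x_0\in\tM$, let $U=B(x_0,\frac14)$, and set
$$v(x)=\La\int_{\tM}e^{i\la d(x,y)}a(x,y)b(y)\,dy,\qquad \delta=\la^{-\frac13}.$$

\begin{proposition}\label{decomp}
On $U$ we have $|v|\le C\sigma\La\|b\|_1+F_1+F_2$, where
$$\int_UF_1^2\lessapprox\delta^{\frac12}\|b\|_2^2,\qquad
\int_UF_2^4\lessapprox\delta^{\frac18}\La^2\|b\|_1^2\|b\|_2^2 .$$
\end{proposition}

Let us check that this implies Proposition~\ref{prop}. By H\"older's inequality and $\|b\|_{4/3}^2\le\|b\|_1\|b\|_2$,
$$\int_U(F_1+F_2)|b|\lessapprox\delta^{\frac14}\|b\|_2^2+\delta^{\frac1{32}}\La^{\frac12}\|b\|_1\|b\|_2
\lesssim\la^{-\frac1{96}}\bigl(\La\|b\|_1^2+\|b\|_2^2\bigr).$$
Since $\sigma\ge T^{-\frac{n-1}2}$, for small $c_0$ the integral $\int_U|v||b|$ is bounded by the right side of \eqref{key}. So is the contribution of the error term in \eqref{kernel}. The term of \eqref{kernel} with phase $e^{-i\la d}$ is handled by replacing $b$ with $\overline b$. As finitely many balls $U$ cover $M$, we obtain \eqref{key}.

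\section{Proof of Proposition~\ref{decomp}}

We use fixed coordinates on $B(x_0,\frac12)$. For $x$ in this ball, $a(x,\cdot)$ is supported in $Y=\{y:\frac32\le d(x_0,y)\le T+1\}$, and $1\le d(x,y)\le T+2$ for all $y\in Y$. Choose a maximal $\delta$-separated set $\{y_j\}\subset Y$ and partition $Y$ into cells $Y_j\subset B(y_j,\delta)$. Then $v=\sum_jv_j$, where
$$v_j(x)=\La\int_{Y_j}e^{i\la d(x,y)}a(x,y)b(y)\,dy .$$
The \emph{mass} of the $j$th cell is $m_j=\La\int_{Y_j}|b|$, and the total mass is
$$m=\sum_jm_j\lessapprox\La\|b\|_1\lesssim\La\|b\|_2.$$
Let $D_j=\langle\nabla d_{y_j},\nabla\rangle-i\la$, and define
$$\cE_j=|v_j|^2+\delta^2|D_jv_j|^2,\qquad \cE=\delta\|b\|_2^2+\sum_j\cE_j .$$
The constant term in $\cE$ is there only to absorb negligible errors.

\begin{lemma}\label{L2}
We have $\int_{B(x_0,1/3)}\cE\lessapprox\delta\|b\|_2^2$.
\end{lemma}

\begin{proof}
It suffices to show that $\int_{B(x_0,1/3)}\cE_j\lessapprox\delta\int_{Y_j}|b|^2$. By \eqref{geo1},
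\begin{equation}\label{diff}
|\partial_x^\alpha(d_y-d_{y'})|\lessapprox d(y,y'),\qquad y,y'\in B(y_j,\delta).
\end{equation}
The function $\delta D_jv_j$ has the same form as $v_j$, with $a$ replaced by
$$-\tfrac i2\la\delta\,|\nabla d_y-\nabla d_{y_j}|^2a+\delta\langle\nabla d_{y_j},\nabla a\rangle .$$
By \eqref{diff} and $\la\delta^3=1$, each $x$-derivative of this amplitude is $\lessapprox1$. Let $A(x,y)$ be either of the two amplitudes, multiplied by a cutoff in $x$ that is supported in $B(x_0,\frac12)$ and equals one on $B(x_0,\frac13)$.

Write $y=\exp_{x_0}(t\omega)$. On $Y_j$ the radius $t$ ranges over an interval of length $2\delta$. By Minkowski's and Schwarz's inequalities in $t$, and since $1\le\cJ\lessapprox1$, it is enough to show that for fixed $t$ the operator
$$Wf(x)=\La\int_{\{\omega:\,y\in Y_j\}}e^{i\la d(x,y)}A(x,y)f(\omega)\,d\omega$$
has $L^2\to L^2$ norm $\lessapprox1$.

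The kernel of $W^*W$ is an integral in $x$ with phase $\phi=d_y-d_{y'}$, where $d(x_0,y)=d(x_0,y')$. Thus $\phi(x_0)=0$, and the first half of \eqref{geo2} gives $|\phi|\le\frac12d(y,y')$ on $B(x_0,\frac12)$. The second half then gives $|\nabla\phi|\gtrapprox d(y,y')$. Integrating by parts $n$ times, using \eqref{diff} and $d(y,y')\ge|\omega-\omega'|$, we find that the kernel is $\lessapprox\la^{n-1}(1+\la|\omega-\omega'|)^{-n}$. Schur's test finishes the proof.
\end{proof}

Cover $U$ by balls $Q=B(x_Q,\delta)$, $x_Q\in U$, whose triples $3Q$ have bounded overlap. For the next two lemmas we fix $Q$ and describe the cells as seen from its center, by
$$\omega_j=\nabla d_{y_j}(x_Q),\qquad r_j=d(x_Q,y_j).$$
Partition the unit sphere of $T_{x_Q}\tM$ into \emph{caps} $\tau$, with $\omega_\tau\in\tau\subset B(\omega_\tau,\delta)$ for a maximal $\delta$-separated set $\{\omega_\tau\}$. We write $j\in\tau$ if $\omega_j\in\tau$. By \eqref{geo1},
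\begin{equation}\label{dir}
|\nabla d_y(x)-\omega_j|\lessapprox\delta,\qquad x\in2Q,\ \ y\in B(y_j,\delta).
\end{equation}
By \eqref{geo2} and the separation of the $y_j$,
\begin{equation}\label{count}
\#\{j\in\tau:\ |r_j-r|\le s\}\lessapprox s/\delta\qquad\text{for all $r$ and all } s\ge\delta.
\end{equation}
In particular, a cap contains $\lessapprox\delta^{-1}$ indices.

Let $m_\tau=\sum_{j\in\tau}m_j$, and discard the caps with $m_\tau=0$. Call $j\in\tau$ \emph{heavy} if $m_j>\delta^{\frac12}m_\tau$ and \emph{light} otherwise. A cap contains at most $\delta^{-\frac12}$ heavy indices. Put
$$v_\tau=\sum_{j\in\tau\ \text{light}}v_j .$$

\begin{lemma}\label{orth}
Let $\cS$ be a set of indices with at most $\nu$ in each cap, and let $w=1$ or $w=v_\tau/m_\tau$ for some $\tau$. Then
$$\int_Q\Bigl|w\sum_{j\in\cS}v_j\Bigr|^2\lessapprox\nu\sum_{j\in\cS}\int_{2Q}|wv_j|^2+\delta\|b\|_2^2\,|Q| .$$
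\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_0^\infty(2Q)$ with $\zeta=1$ on $Q$ and $|\partial^\alpha\zeta|\lesssim\delta^{-|\alpha|}$, and expand the square in $\int\zeta|w\sum_{\cS}v_j|^2$. The term $\int\zeta|w|^2v_j\overline{v_k}$ is a superposition, of total mass at most $m_jm_k$, of oscillatory integrals over $2Q$ with phases
$$\Phi=d_y-d_{y'}+d_z-d_{z'},\qquad y\in Y_j,\ \ y'\in Y_k .$$
Here $z$ and $z'$ lie in cells belonging to $\tau$; they are absent if $w=1$. By \eqref{dir}, $\nabla\Phi=\omega_j-\omega_k+O(e^{CT}\delta)$.

Suppose that $|\omega_j-\omega_k|\ge e^{C'T}\delta$ with $C'$ large. Then $|\nabla\Phi|\gtrsim\delta$ on $2Q$, and the higher derivatives of $\Phi$ are $\lessapprox1$. So each integration by parts gains a factor $\lessapprox(\la\delta^2)^{-1}=\delta$. After $3n$ of them, all such pairs together contribute $\lessapprox\delta^{3n}m^2|Q|\lessapprox\delta\|b\|_2^2|Q|$.

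For each $j$ there remain $\lessapprox\nu$ indices $k\in\cS$, and for these we use $2|v_jv_k|\le|v_j|^2+|v_k|^2$.
\end{proof}

Let $\theta=e^{-C_1T}$, where $C_1$ is fixed so that $3\theta e^{CT}\le\frac12$ for the constant $C$ in \eqref{geo2}. Call two unit vectors $\omega,\omega'$ \emph{transverse} if $|\omega\pm\omega'|\ge\theta$ for both signs. In that case $\sin\angle(\omega,\omega')\ge\theta/2\gtrapprox1$. The following lemma is the source of the gain.

\begin{lemma}\label{trans}
If $\omega_j$ and $\omega_\tau$ are transverse, then
$$\int_{2Q}|v_\tau v_j|^2\lessapprox\delta^{\frac18}m_\tau^2\int_{3Q}\cE_j .$$
\end{lemma}

\begin{proof}
Let $\gamma$ be a unit speed geodesic ray from $y_j$ that meets $2Q$. Balls are convex, so $I=\gamma^{-1}(2Q)$ is an interval, of length at most $4\delta$. Its $\delta$-neighborhood $I^*$ is mapped into $3Q$. The derivative of $e^{-i\la s}v_j(\gamma(s))$ is $e^{-i\la s}(D_jv_j)(\gamma(s))$, so the one-dimensional Sobolev inequality gives
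\begin{equation}\label{sob}
\sup_I|v_j\circ\gamma|^2\lesssim\delta^{-1}\int_{I^*}\cE_j(\gamma(s))\,ds .
\end{equation}
We claim that
\begin{equation}\label{line}
\int_I|v_\tau(\gamma(s))|^2ds\lessapprox\delta^{\frac98}m_\tau^2 .
\end{equation}
The lemma follows by multiplying \eqref{sob} and \eqref{line} and integrating over the rays $\gamma$, since $1\le\cJ(\cdot,y_j)\lessapprox1$ on $3Q$.

To prove \eqref{line}, expand the left side as the sum of $\int_I(v_k\overline{v_l})\circ\gamma\,ds$ over light $k,l\in\tau$. For each $k$, by \eqref{count}, there are $\lessapprox\delta^{-\frac14}$ indices $l$ with $|r_k-r_l|\le\delta^{\frac34}$. They are light, so their total mass is $\lessapprox\delta^{\frac14}m_\tau$. Since $|v_k|\lesssim m_k$, these pairs contribute $\lessapprox\delta^{\frac54}m_\tau^2$.

Now let $|r_k-r_l|>\delta^{\frac34}$. The corresponding term is a superposition, of total mass at most $m_km_l$, of the integrals
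\begin{equation}\label{osc}
\int_Ie^{i\la\psi(s)}a(\gamma(s),y)\,a(\gamma(s),y')\,ds,\qquad\psi=(d_y-d_{y'})\circ\gamma,
\end{equation}
with $y\in Y_k$ and $y'\in Y_l$. Since $\gamma$ is a geodesic, $(d_y\circ\gamma)''=\nabla^2d_y(\dot\gamma,\dot\gamma)$. Up to errors $\lessapprox\delta$, we have $\gamma(s)=x_Q$, $\dot\gamma(s)=\omega_j$ by \eqref{dir}, and $y=\exp_{x_Q}(-r_k\omega_\tau)$ by \eqref{geo2}. The same holds for $y'$ with $r_l$. Let $H$ be the function of Lemma~\ref{hess} for $x=x_Q$, $\omega=\omega_\tau$ and $\xi=\omega_j$. Then \eqref{geo1} gives
$$\psi''(s)=H(r_k)-H(r_l)+O(e^{CT}\delta),\qquad s\in I.$$
By Lemma~\ref{hess} and transversality, $|H(r_k)-H(r_l)|\gtrapprox\delta^{\frac34}$. Hence $|\psi''|\gtrapprox\delta^{\frac34}$ on $I$ if $c_0$ is small.

Van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein} says that if $|\psi''|\ge\mu$ on $I$, then $|\int_Ie^{i\la\psi}A|\lesssim(\la\mu)^{-\frac12}(\sup_I|A|+\int_I|A'|)$. So \eqref{osc} is $\lessapprox(\la\delta^{\frac34})^{-\frac12}=\delta^{\frac98}$. Summing over $k$ and $l$ proves \eqref{line}.
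\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomp}]
For each $Q$, group the caps into $\lessapprox1$ \emph{sectors} $S$ of diameter at most $\theta$, and let $v_S=\sum_{\tau\subset S}v_\tau$. Two sectors are transverse if every vector of one is transverse to every vector of the other. On $Q$ define
$$F_1=\Bigl|\sum_{j\ \text{heavy}}v_j\Bigr|,\qquad F_2=\sum_{S,S'\ \text{transverse}}|v_Sv_{S'}|^{\frac12}.$$
To define $F_1$ and $F_2$ on $U$, assign each point to one ball $Q$ containing it.

\smallskip
\emph{The pointwise bound.} Given $x\in Q$, choose the sector $S_*$ for which $|v_{S_*}(x)|$ is largest, and fix $\omega_*\in S_*$. If $S$ is transverse to $S_*$, then $|v_S(x)|\le|v_S(x)v_{S_*}(x)|^{\frac12}$, so these sectors contribute at most $F_2(x)$.

Any other sector lies within $3\theta$ of $\omega_*$ or of $-\omega_*$. By \eqref{geo2} and the choice of $\theta$, its cells lie in the $1$-neighborhood $N$ of the complete geodesic through $x_Q$ tangent to $\omega_*$. For each integer $k$, the set $\{y\in N:k\le d(x,y)<k+1\}$ is covered by two balls of radius $5$, and on it $|a(x,y)|\lesssim k^{-\frac{n-1}2}$. So these sectors contribute at most
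$$\La\int_N|a(x,y)||b(y)|\,dy\lesssim\sigma\La\|b\|_1 .$$

\smallskip
\emph{The bound for $F_1$.} Lemma~\ref{orth} with $w=1$ and $\nu=\delta^{-\frac12}$ gives $\int_QF_1^2\lessapprox\delta^{-\frac12}\int_{2Q}\cE$. Now sum over $Q$ and use Lemma~\ref{L2}.

\smallskip
\emph{The bound for $F_2$.} Let $S$ and $S'$ be transverse and let $\tau\subset S$. Apply Lemma~\ref{orth} with $w=v_\tau/m_\tau$, with $\cS$ the set of light indices in $S'$, and with $\nu\lessapprox\delta^{-1}$. Then apply Lemma~\ref{trans} to each $j\in\cS$. This gives
$$\int_Q|v_\tau v_{S'}|^2\lessapprox\delta^{-\frac78}m_\tau^2\int_{3Q}\cE .$$
Take square roots and sum over $\tau\subset S$, using $\sum_\tau m_\tau\le m$. There are $\lessapprox1$ pairs of sectors, so
$$\int_QF_2^4\lessapprox\delta^{-\frac78}m^2\int_{3Q}\cE .$$
Summing over $Q$ and using Lemma~\ref{L2} and $m\lessapprox\La\|b\|_1$ completes the proof.
\end{proof}

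\section{Proof of Theorem~\ref{thm}}

Let $2\le T\le c_0\log\la$, and let $u=\chi_{[\la,\la+1/T]}u$ with $\|u\|_2=1$. Fix an even Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat\eta\subset[-1,1]$. Fix also an even real $\beta\in C_0^\infty(\R)$ equal to one on $[-2,2]$. As operators on $L^2(M)$,
\begin{align}
\chi_{[\la,\la+1/T]}&\le\eta(T(\la-P))+\eta(T(\la+P))\notag\\
&=\frac1{\pi T}\int\hat\eta(t/T)e^{it\la}\cos tP\,dt=\ell(P)+T^{-1}G.\label{split}
\end{align}
Here $G$ is as in Proposition~\ref{prop}, with $h(t)=\pi^{-1}(1-\beta(t))\hat\eta(t/T)$ and $t_0=2$, and
$$\ell(\mu)=\frac1{\pi T}\int\beta(t)\hat\eta(t/T)e^{it\la}\cos t\mu\,dt .$$
For $\mu\ge0$ we have $|\ell(\mu)|\lesssim T^{-1}(1+|\la-\mu|)^{-3}$. Summing the dual of \eqref{univ} over unit bands gives
\begin{equation}\label{local}
|\langle\ell(P)b,b\rangle|\lesssim\kappa\,\la^{\frac2p}\|b\|_{p'}^2,
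\end{equation}
with $\kappa=T^{-1}$.

Given a set $E\subset M$, put $X=\int_E|u|^p$ and $b=|u|^{p-2}u\,{\mathbf 1}_E$. Then $X=\langle u,b\rangle\le\|\chi_{[\la,\la+1/T]}b\|_2$ and $\|b\|_{p'}^{p'}=X$. So \eqref{split} and \eqref{local} give
\begin{equation}\label{TT}
X^2\le C\kappa\la^{\frac2p}X^{\frac2{p'}}+T^{-1}|\langle Gb,b\rangle| .
\end{equation}
If $|u|>\alpha$ on $E$, then also $\|b\|_1\le X/\alpha$. We split $M$ at the two heights given by
$$\alpha_0^2=C_2\La\sigma/T,\qquad\alpha_1^2=e^{C_2T}\La,$$
where $C_2$ is a large constant. Note that $\La^{\frac{p-2}2}=\la$.

\smallskip
(i) For $E=\{|u|\le\alpha_0\}$, simply $X\le\alpha_0^{p-2}\lesssim\la(\sigma/T)^{\frac2{n-1}}$.

\smallskip
(ii) For $E=\{|u|>\alpha_1\}$, the bound \eqref{crude} shows that the last term of \eqref{TT} is at most $\frac12X^2$. Hence $X^{\frac2p}\lesssim\kappa\la^{\frac2p}$.

\smallskip
(iii) For $E=\{\alpha_0<|u|\le\alpha_1\}$, we have $\|b\|_2^2\le\alpha_1^{2p-4}\lessapprox\la^2$. By Proposition~\ref{prop}, the last term of \eqref{TT} is at most $\frac12X^2+C\la^{2-\frac1{200}}$ if $c_0$ is small. Hence $X^{\frac2p}\lesssim(\kappa+\la^{-\frac1{200p}})\la^{\frac2p}$.

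\smallskip
Since $\la^{-\frac1{200p}}\lesssim T^{-1}\le(\sigma/T)^{\frac2{n+1}}$, the three cases combine to give
\begin{equation}\label{final}
\|u\|_p^2\lesssim\la^{\frac2p}\bigl(\kappa+(\sigma/T)^{\frac2{n+1}}\bigr).
\end{equation}
Here $\kappa=T^{-1}$ and $\sigma\le\sum_{k\le T}k^{-\frac12}\lesssim T^{\frac12}$, so $\|u\|_p^2\lesssim\la^{\frac2p}T^{-\frac1{n+1}}$. Take $T=c_0\log\la$. As $c_0\le1$, the window $[\la,\la+1/T]$ contains the one in \eqref{main}, and the theorem follows. \qed

\section{Concluding remarks}

The power of $\log\la$ in \eqref{main} is sharp only for $n=2$. However, the same argument yields the bound of Huang and Sogge \cite{HS},
\begin{equation}\label{sharp}
\bigl\|\chi_{[\la,\la+(\log\la)^{-1}]}\bigr\|_{2\to p}\lesssim(\la/\log\la)^{\frac1p},
\end{equation}
which they showed to be optimal on flat manifolds. One only has to move the cut in time. For $T\ge1$ let
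$$\Omega(T)=\sup_{\la\ge e^{T/c_0}}\la^{-\frac2p}\|\chi_{[\la,\la+1/T]}\|_{2\to p}^2,$$
which is bounded by \eqref{univ}. Let $R\ge2$ and $T\ge R$, and repeat \S4 with $\beta(Rt/T)$ in place of $\beta(t)$. The bounds on the derivatives of $h$ are uniform in $R$. Now $t_0=2T/R$, so that $\sigma/T\le C_RT^{-\frac{n-1}2}$, while
$$|\ell(\mu)|\le CR^{-1}\bigl(1+T|\la-\mu|/R\bigr)^{-3},\qquad \mu\ge0,$$
with $C$ independent of $R$. Divide $[\la/2,\infty)$ into windows of length $R/T$, to which the definition of $\Omega(T/R)$ applies, and use \eqref{univ} on $[0,\la/2]$. This gives \eqref{local} with $\kappa=R^{-1}\Omega(T/R)+T^{-1}$. Then \eqref{final} reads
$$\Omega(T)\le CR^{-1}\Omega(T/R)+C_RT^{-\frac2p}.$$
Since $p>2$, we can fix $R$ with $CR^{\frac2p-1}\le\frac12$. The function $\varphi(T)=T^{\frac2p}\Omega(T)$ then satisfies $\varphi(T)\le\frac12\varphi(T/R)+C_R$ for $T\ge R$. It is therefore bounded, which proves \eqref{sharp}.

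We have not treated the stronger gain $(\log\la)^{-1/2}$ that holds in negative curvature \cite{HS}, nor manifolds that are only assumed to have no conjugate points \cite{Zhang}. It would be interesting to know whether those results can also be reached without bilinear restriction theory.

\end{document}
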